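\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}
\title[Basic spin representations in characteristic $2$]
{Basic spin representations in characteristic $2$ which are irreducible over subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all subgroups of $\SSS_n$ and of $\AAA_n$ over which a basic spin module in characteristic $2$ is irreducible. This settles the case left open by Kleshchev, Morotti and Tiep, and completes the classification of irreducible restrictions from $\SSS_n$ and $\AAA_n$ to arbitrary subgroups, in every characteristic.
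\end{abstract}

\maketitle

\section{Introduction}

By Aschbacher's theorem \cite{A}, a maximal subgroup of a finite classical group either belongs to one of eight geometric families, or is an almost quasi-simple group acting absolutely irreducibly on the natural module. To decide whether a group of the second kind really is maximal, one has to know when an irreducible representation of one group stays irreducible over a smaller one. For symmetric and alternating groups the question reads as follows. Here $\F$ is an algebraically closed field of characteristic $p\geq 0$.

\begin{Problem}\label{restr}
Let $\Sigma=\SSS_n$ or $\AAA_n$. Find all pairs $(G,V)$ such that $G\leq\Sigma$ and $V$ is an $\F\Sigma$-module of dimension $>1$ which is irreducible over $G$.
\end{Problem}

The problem was solved by Saxl \cite{Saxl} for $p=0$, and by Brundan--Kleshchev \cite{BK} and Kleshchev--Sheth \cite{KS} for $p>3$. Kleshchev, Sin and Tiep \cite[Theorem 1.2]{KST} showed, for all $p$, that a proper primitive subgroup $G\cong\AAA_m$ of $\AAA_n$ with $m\geq 9$ never occurs. The strongest results to date are those of Kleshchev, Morotti and Tiep \cite{KMT1,KMT2,KMT3}. Theorems A and A$'$ of \cite{KMT3} solve Problem~\ref{restr} unless $p=2$ and $V$ is a basic spin module. For these modules, Theorems C and C$'$ of \cite{KMT3} give the answer when $G$ is primitive, maximal imprimitive, or almost quasi-simple. For other $G$ they give only a necessary condition, on the maximal subgroups which contain $G$.

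In this paper we remove all assumptions on $G$. Let $p=2$, and let $D_n$ be the basic spin module of $\SSS_n$, of dimension $2^{\lfloor (n-1)/2\rfloor}$. If $n\equiv 2\pmod 4$, it is irreducible over $\AAA_n$. For all other $n\geq 3$, its restriction to $\AAA_n$ is the sum of two non-isomorphic irreducible modules $E_{n,+}$ and $E_{n,-}$.

For $X\leq\SSS_n$ put $X^+:=X\cap\AAA_n$. Direct products of permutation groups act on the disjoint union, and wreath products act imprimitively. Let $F_{20}:=AGL_1(5)<\SSS_5$. A {\em tower} is a permutation group
$$W=H_1\wr H_2\wr\dots\wr H_h\qquad(h\geq 0),$$
in which each {\em component} $H_j$ is $F_{20}$ or $\SSS_a$ with $a\geq 3$ odd. For $h=0$ this means the trivial group of degree $1$. We also need two families of primitive groups:
\begin{itemize}
\item $\PP$ consists of $\SSS_b$ for $3\leq b\not\equiv 2\pmod 4$, the group $F_{20}$, and the groups $A\Gamma L_1(9)$, $AGL_2(3)$ of degree $9$.
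\item $\QQ$ consists of $\SSS_2$, the groups $\SSS_b$, $\AAA_b$ for $6\leq b\equiv 2\pmod 4$, the groups $PSL_2(5)$, $PGL_2(5)$ of degree $6$, and the groups $P\Sigma L_2(9)\cong\SSS_6$, $M_{10}$, $P\Gamma L_2(9)$ of degree $10$.
\end{itemize}

\begin{theorem}\label{main-sym}
Let $p=2$ and $G\leq\SSS_n$. Then $D_n$ is irreducible over $G$ if and only if $G$ is conjugate to one of the following groups, where $W$ and $W'$ are towers:
\begin{enumerate}
\item[{\rm (i)}] $W$.
\item[{\rm (ii)}] $W\times W'$.
\item[{\rm (iii)}] $W\wr P$, where $P\in\QQ$, or $P=\SSS_b$ with $4\mid b$.
\item[{\rm (iv)}] The subgroup of index $2$ in $W\wr P$ given by
$$\{(x_1,\dots,x_b;k)\mid \chi(x_1\cdots x_b)=1\Leftrightarrow k\in P_0\},$$
where $\chi:W\to\{\pm1\}$ is a surjective homomorphism, and $(P,P_0)$ is $(\SSS_b,\AAA_b)$ with $b\equiv 2\pmod 4$ or one of
$$(PGL_2(5),PSL_2(5)),\quad (P\Gamma L_2(9),P\Sigma L_2(9)),\quad (P\Gamma L_2(9),M_{10}).$$
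\end{enumerate}
\end{theorem}

Thus for odd $n$ the answer consists exactly of the towers. Theorem~\ref{main-sym} also deals with $\AAA_n$ when $n\equiv 2\pmod 4$.

For the remaining alternating groups one more definition is needed. A {\em half-frame} is a pair $(Y,J)$ of one of two kinds. In the first, $Y$ is a tower or a direct product of two towers of total degree $\equiv 2\pmod 4$, and $J=1$. In the second, $Y=W\wr P$ for a tower $W$ and $P\in\QQ$; here $J=P\cap PGL_2(9)$ for the last three groups of $\QQ$, and $J=P$ otherwise. A {\em frame} is one of the following pairs $(Y,J)$:
\begin{enumerate}
\item[(F1)] $(Y_1\times Y_2,\,J_1\times J_2)$, for half-frames $(Y_i,J_i)$ with $Y_2$ of even degree.
\item[(F2)] $(Y_1\wr\SSS_2,\,J_1\wr\SSS_2)$, for a half-frame $(Y_1,J_1)$ of even degree.
\item[(F3)] $((W_1^6\times W_2^6)\rtimes K,\,K\cap PGL_2(9))$, where $K\in\{\SSS_6,M_{10},\Aut(\AAA_6)\}$, and $W_1,W_2$ are towers, equal unless $K=\SSS_6$. The group $K$ permutes the $6+6$ factors, with $\AAA_6$ acting through its two inequivalent actions of degree $6$.
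\end{enumerate}
Finally, let $\Gamma<\{\pm1\}\wr\SSS_4$ be generated by
\begin{equation}\label{EGamma}
(1,2,3),\qquad \bigl(1,1,1,-1;(1,2)\bigr),\qquad \bigl(1,-1,1,-1;(1,2)(3,4)\bigr).
\end{equation}
We will see that $\Gamma\cong GL_2(3)$. For a tower $W\neq1$, the sign character of $W$ gives a surjection $W\wr\SSS_4\to\{\pm1\}\wr\SSS_4$. Denote the preimage of $\Gamma$ by $\Gamma(W)$.

\begin{theorem}\label{main-alt}
Let $p=2$, $5\leq n\not\equiv2\pmod 4$, and $G\leq\AAA_n$. At least one of $E_{n,\pm}$ is irreducible over $G$ if and only if $G$ is $\SSS_n$-conjugate to one of the following groups, where $W$ and $W'$ are towers:
\begin{enumerate}
\item[{\rm (i)}] $(W\wr P)^+$, where $P\in\PP$.
\item[{\rm (ii)}] $((W\wr P)\times W')^+$, where $P\in\PP$ has odd degree and $4\mid n$.
\item[{\rm (iii)}] $\Gamma(W)$, where $W\neq1$.
\item[{\rm (iv)}] A group with $O^2(Y)\leq G\leq Y^+$ and $Y=GJ$, for a frame $(Y,J)$.
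\item[{\rm (v)}] For $n=9$: $SL_2(8)$ and $P\Gamma L_2(8)$. For $n=11$: $M_{11}$. For $n=12$: $M_{12}$; $M_{11}$, transitive or fixing a point; $AGL_2(3)$, acting on the lines of the affine plane $\F_3^2$; and $AGL_2(3)$, acting on the nine points of the plane and, through its quotient $\SSS_3$, on three more points.
\end{enumerate}
Both modules are irreducible over these groups, except for $SL_2(8)$ and $P\Gamma L_2(8)$, over which exactly one is.
\end{theorem}

The conditions in (iv) involve no representation theory. They are conditions inside the explicit $2$-group $Y/O^2(Y)$, and they force $[Y:G]\leq 8$. Theorems~\ref{main-sym} and \ref{main-alt}, together with \cite[Theorems A, A$'$]{KMT3}, solve Problem~\ref{restr} for all $p$, all $n\geq5$ and all subgroups. We record one uniform consequence.

\begin{corollary}\label{cycle}
Let $p=2$ and $n>20$. If a basic spin module of $\SSS_n$ or $\AAA_n$ is irreducible over $G$, then $G$ contains a $3$-cycle or a $5$-cycle.
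\end{corollary}

The subgroup $M_{10}\times M_{10}$ of $\AAA_{20}$ shows that the bound cannot be lowered. We do not treat the parallel question for basic spin modules of the double covers when $p\neq2$; see \cite{KW,KMT4} for what is known there.

\smallskip
Here is a plan of the paper. In \S2 we collect known results, including the list of primitive examples from \cite{KMT3}. The restrictions to maximal imprimitive subgroups are described in \S3. In \S4 we show that, over a wreath product of a tower, the basic spin module is induced from a subgroup of $2$-power index. Irreducibility over $G$ then forces a quotient of $G$ to act transitively, by affine maps, on an abelian $2$-group, with a point stabilizer which is again irreducible on a basic spin module. This is exploited in \S5 to prove Theorem~\ref{reduction}, on transitive groups with blocks of odd size. The remaining subgroups preserve a partition into two parts. They are handled in \S6, where the proofs of the results above are completed.

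\section{Preliminaries}

From now on $p=2$. We write $V|_X$ for restriction, and $O^2(X)$ for the smallest normal subgroup of $2$-power index in $X$. The following facts are standard; part (i) is Green's theorem \cite[Theorem 8.11]{N}, and the other two come from the theorems of Mackey and Clifford.

\begin{lemma}\label{std}
Let $Y$ be a finite group.
\begin{enumerate}
\item[{\rm (i)}] Let $N\unlhd Y$ have $2$-power index. Each irreducible $\F N$-module $U$ lies under a unique irreducible $\F Y$-module, whose restriction to $N$ is the direct sum of the distinct conjugates of $U$.
\item[{\rm (ii)}] If $\Ind_I^YU$ is irreducible over $G\leq Y$, then $Y=GI$, and $U$ is irreducible over $G\cap I$.
\item[{\rm (iii)}] Let $N\unlhd Y$, and let $U$ be an irreducible $\F N$-module, extended to its inertia group $N\rtimes K$. For an $\F K$-module $Z$, the module $\Ind_{NK}^Y(U\otimes Z)$ is irreducible if and only if $Z$ is.
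\end{enumerate}
\end{lemma}

A subdirect product $G\leq X_1\times X_2$ is the fibre product of $X_1$ and $X_2$ over $X_1/(G\cap X_1)\cong X_2/(G\cap X_2)$. We call this group the {\em common quotient}. For a proper subdirect product $S$ of several simple groups there are two possibilities (cf.\ \cite[p.~328]{Scott}). Either $S$ {\em links} two non-abelian factors, that is, projects onto the graph of an isomorphism between them, or $S$ projects onto a proper subgroup of the product of the factors of some prime order $q$.

We will use tacitly that a transitive group with a block $\Delta$ is conjugate to a subgroup of $X\wr P$. Here $X$ is the group induced on $\Delta$ by its stabilizer, and $P$ is the group induced on the set of blocks. We also need the following case of \cite[Theorem 1]{Gu}, which is clear for $b=3,4$.

\begin{lemma}\label{gur}
If $b\geq3$ and $X<\AAA_b$ is a proper subgroup of $2$-power index, then $b$ is a power of $2$ and $X$ is a point stabilizer.
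\end{lemma}

The module $D_n$ is the reduction modulo $2$ of a complex basic spin module \cite{Wales}. It is self-dual, and $D_1,D_2$ are trivial. Its behaviour over $\AAA_n$, recalled in \S1, is given by \cite[Theorem 1.1]{B}. We write $E_n$ for either of $E_{n,\pm}$; thus $D_n=\Ind_{\AAA_n}^{\SSS_n}E_n$ for $3\leq n\not\equiv2\pmod4$.

Let $g\in\SSS_n$ have odd order and $c(g)$ cycles, fixed points included. Let $\varepsilon(g)$ be the product of the Jacobi symbols $\left(\frac2l\right)$ over the cycle lengths $l$ of $g$. Schur's formula \cite{Schur} for the basic spin character, taken at the lift of $g$ of odd order, gives the Brauer character of $D_n$:
\begin{equation}\label{EChar}
\varphi_n(g)=\varepsilon(g)\,2^{\lfloor (c(g)-1)/2\rfloor}.
\end{equation}
(An $l$-cycle contributes the sign $\prod_{j=1}^{(l-1)/2}2\cos(2\pi j/l)=\left(\frac2l\right)$.) If two cycles of $g$ have the same length, then both $E_{n,\pm}$ take the value $\varphi_n(g)/2$ at $g$.

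The irreducible $2$-modular degrees are $1,2,2,4$ for $\AAA_5$, and $1,4,4,8,8$ for $\AAA_6$; see \cite{JLPW}. The two $4$-dimensional modules of $\AAA_6$ are the hearts of its two permutation modules of degree $6$, and the automorphisms outside $\SSS_6$ interchange them. The composition factors of their tensor product are the two $8$-dimensional modules, each of which has stabilizer $PGL_2(9)$ in $\Aut(\AAA_6)$. By (\ref{EChar}), these are also the composition factors of $D_{10}$ over $PSL_2(9)$.

\begin{theorem}[{\cite[Theorems C(iii), C$'$(iii)]{KMT3}}]\label{prim}
Let $n\geq5$, and let $G<\SSS_n$ be a primitive group not containing $\AAA_n$.
\begin{enumerate}
\item[{\rm (i)}] $D_n$ is irreducible over $G$ if and only if $G=F_{20}$ or $G\in\QQ$.
\item[{\rm (ii)}] Let $n\not\equiv2\pmod4$ and $G<\AAA_n$. One of $E_{n,\pm}$ is irreducible over $G$ if and only if $G$ is one of $F_{20}^+$, $A\Gamma L_1(9)^+=3^2{:}Q_8$, $AGL_2(3)^+=ASL_2(3)$, $SL_2(8)$ or $P\Gamma L_2(8)$ $(n=9)$, $M_{11}$ $(n=11,12)$, $M_{12}$ $(n=12)$. Both modules are then irreducible, except for $SL_2(8)$ and $P\Gamma L_2(8)$, over which exactly one is.
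\end{enumerate}
\end{theorem}

\begin{remark}
We have added $PSL_2(5)<\SSS_6$ to the list of \cite[Theorem C]{KMT3}; it is implicit in case (A13) of Table IV there. The case $n=6$ is easily checked. By (\ref{EChar}), $\varphi_6$ takes the values $1$ and $-1$ at the elements of orders $3$ and $5$ of $PSL_2(5)$, so it restricts to the irreducible Brauer character of degree $4$. Every primitive group of degree $6$ contains $PSL_2(5)$.
\end{remark}

By (\ref{EChar}), the restriction of $E_9$ to the translation group $3^2$ is the sum of its eight non-trivial characters. Looking at the members of $\PP$ in turn, we get:
\begin{equation}\label{EP}
\text{for $P\in\PP$ of degree $b$, the module $E_b|_{P^+}$ is induced from $O^2(P)$.}
\end{equation}

\section{Restrictions to maximal imprimitive subgroups}

We regard $D_a^{\boxtimes b}$ as a module for $\SSS_a\wr\SSS_b$, with $\SSS_b$ permuting the tensor factors. The next lemma is essentially contained in \cite[Theorem C]{KMT1} and \cite[Theorem D]{KMT2}. We include a proof, since we need to identify the restricted modules.

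\begin{lemma}\label{max}
\begin{enumerate}
\item[{\rm (i)}] If $n_1,n_2$ are odd, then $D_{n_1+n_2}|_{\SSS_{n_1}\times\SSS_{n_2}}\cong D_{n_1}\boxtimes D_{n_2}$.
\item[{\rm (ii)}] If $a$ is odd, then $D_{ab}|_{\SSS_a\wr\SSS_b}\cong D_a^{\boxtimes b}\otimes D_b$.
\item[{\rm (iii)}] Let $X<\SSS_n$ be $\SSS_{n_1}\times\SSS_{n_2}$ with $n=n_1+n_2$ and $n_2$ even, respectively $\SSS_a\wr\SSS_b$ with $n=ab$ and $a$ even. Then $D_n|_X$ is reducible. For $n\not\equiv2\pmod4$, the module $E_n|_{X^+}$ is irreducible if and only if $n_2\equiv2\pmod4$, respectively $b=2$ and $a\equiv2\pmod4$. It is then the restriction of $D_{n_1}\boxtimes D_{n_2}$, respectively of $D_a^{\boxtimes2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be the Brauer character of $D_{n_1}\boxtimes D_{n_2}$, respectively of $D_a^{\boxtimes b}$. On $\SSS_{n_1}\times\SSS_{n_2}$, formula (\ref{EChar}) gives $\varphi_n=\psi$ if $n_1,n_2$ are odd, and $\varphi_n=2\psi$ otherwise. This proves (i).

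Let $g=(x;k)\in\SSS_a\wr\SSS_b$ have odd order, and let $y_j\in\SSS_a$ be its cycle products, one for each cycle of $k$. Then $c(y_j)\equiv a\pmod2$, and
$$c(g)=\sum_jc(y_j),\qquad \varepsilon(g)=\varepsilon(k)^a\prod_j\varepsilon(y_j),\qquad\psi(g)=\prod_j\varphi_a(y_j).$$
For odd $a$ we get $\varphi_n(g)=\psi(g)\varphi_b(k)$. Since $D_a^{\boxtimes b}\otimes D_b$ is irreducible, (ii) follows. For even $a$ we get $\varphi_n(g)=\psi(g)2^{c(k)-1}$. The second factor is the permutation character of $\SSS_b$ on subsets of even size, so $\psi$ is a proper constituent of $\varphi_n|_X$. Thus $D_n|_X$ is reducible in both cases of (iii).

If one of $E_{n,\pm}$ is irreducible over $X^+$, so is the other, as $X\neq X^+$. In the wreath product case, the degree of $\psi$ then forces $b=2$, and we put $n_1=n_2=a$. Now $\varphi_n|_X=2\psi$ in both cases, and it remains to decide when $\psi$ is irreducible over $X^+$. This is so if $n_2\equiv2\pmod4$, because $D_{n_2}$ is irreducible over $\AAA_{n_2}$ and $(\SSS_{n_1}\times\SSS_{n_2})^+$ projects onto $\SSS_{n_1}$. If $4\mid n_2$, then $n_1\not\equiv2\pmod4$, and $X^+$ preserves the proper subspace
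$$(E_{n_1,+}\boxtimes E_{n_2,+})\oplus(E_{n_1,-}\boxtimes E_{n_2,-}),$$
or the subspace $E_{n_2,+}$ when $n_1=1$.
\end{proof}

If $H$ is a component of a tower, then $T=O^2(H)$ is a simple transitive group, namely $C_5$ or $\AAA_a$. It is the unique minimal normal subgroup of $H$. The next lemma will be used, with Lemma~\ref{std}(i), to exclude diagonal subgroups.

\begin{lemma}\label{diag}
For $1\leq j\leq t$, let $T_j\leq\SSS_{a_j}$ be $O^2(H)$ for a component $H$, or $O^2(P)$ for some $P\in\QQ\setminus\{\SSS_2\}$. Let $S$ be a proper subdirect product of $T_1,\dots,T_t$ over which $D_{a_1}\boxtimes\dots\boxtimes D_{a_t}$ has no repeated composition factor. Then two of the $T_j$ are $\AAA_6$ of degree $6$, and $S$ links them by an automorphism outside $\SSS_6$.
\end{lemma}

\begin{proof}
The tensor product of any subset of the $D_{a_j}$ also has no repeated composition factor over $S$.

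Suppose $S$ is killed by a non-trivial linear character $\mu$ of the product of the factors of order $q\in\{3,5\}$. The tensor product of the corresponding modules $D_q$ is the sum of all linear characters which are non-trivial on every factor. As $q\geq3$, we can choose $\lambda$ so that both $\lambda$ and $\lambda\mu$ have this property. They agree on $S$, a contradiction.

So $S$ links two non-abelian factors $T_i\cong T_j=:T$. If $\dim D>1$, then $\wedge^2D$ occurs twice in a filtration of $D\otimes D$, since $p=2$. Hence $D_{a_i}\not\cong D_{a_j}$ as $T$-modules, and this forces $T\cong\AAA_5$ or $\AAA_6$. The sum of all irreducible degrees of $T$ is then $9$, respectively $25$, whereas each of $D_{a_i}$, $D_{a_j}$ has dimension $4$ or $16$. Only the stated case remains.
\end{proof}

\section{Towers and their wreath products}

For a tower $W$ we always write
$$R:=O^2(W),\qquad A:=W/R.$$
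Since $W$ has odd degree, $R$ is transitive. Note that $R\leq W^+$, and that $W\neq W^+$ if $W\neq1$.

\begin{lemma}\label{tower}
Let $W$ be a tower, $b\geq2$, and $P\leq\SSS_b$ with $O^2(P)$ transitive.
\begin{enumerate}
\item[{\rm (i)}] $A$ is abelian, and no proper normal subgroup of $W$ maps onto $A$. In particular, all simple quotients of $W$ have order $2$.
\item[{\rm (ii)}] If $L\leq W^b$ is normalized by $R^b$ and maps onto $A$ in each coordinate, then $L\geq R^b$.
\item[{\rm (iii)}] $O^2(W\wr P)=(W^b)_0\rtimes O^2(P)$, where
$$(W^b)_0:=\{x\in W^b\mid x_1\cdots x_b\in R\}.$$
\item[{\rm (iv)}] No proper normal subgroup of $O^2(W\wr P)$ maps onto $O^2(P)$. In particular, every simple quotient of $O^2(W\wr P)$ factors through $O^2(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first deduce (ii)--(iv) from (i), for a given $W$.

(ii) Each coordinate projection of $L$ is normalized by $R$ and supplements $R$. So it is normal in $W$, and equals $W$ by (i). Taking commutators with the factors of $R^b$, we get $L\geq[W,R]^b$. The group $W/[W,R]$ is nilpotent, hence a $2$-group by (i). Thus $[W,R]=R$.

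(iii) The right-hand side is normal of $2$-power index. It is generated by $R^b$, $O^2(P)$ and $[W^b,O^2(P)]$, all of which lie in the left-hand side.

(iv) Let $N$ be a normal subgroup mapping onto $O^2(P)$. The quotient by $NR^b$ is a $2$-group, hence trivial. So $(N\cap W^b)R^b=(W^b)_0$, and $N\geq R^b$ by (ii). Thus $N=O^2(W\wr P)$.

Statement (i) is clear for $W=1$. Assume it for $W$, and let $H$ be a component. By (iii), $(W\wr H)/O^2(W\wr H)\cong A\times H/O^2(H)$ is abelian. A normal subgroup $N$ which maps onto this quotient also maps onto $H$. By (iv), applied to $O^2(N)$, it contains $O^2(W\wr H)$. So (i) holds for $W\wr H$, and we are done by induction.
\end{proof}

\begin{lemma}\label{induced}
Let $W$ be a tower of degree $m$. Then $D_m|_W$ is irreducible, and is induced from an $\F R$-module $U$. For $P\leq\SSS_b$ we have
\begin{equation}\label{EInd}
D_{mb}|_{W\wr P}\cong\Ind_{R\wr P}^{W\wr P}\bigl(U^{\boxtimes b}\otimes D_b\bigr),
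\end{equation}
and this module is irreducible if and only if $D_b|_P$ is.
\end{lemma}

\begin{proof}
Suppose the first assertion holds for $W$, as it does for $W=1$. Then $U$ has inertia group $R$, and the second assertion follows from Lemmas~\ref{max}(ii) and \ref{std}(iii). If $H$ is a component of degree $a$, then $D_a|_H$ is irreducible and induced from $O^2(H)$; for $F_{20}$ this follows from (\ref{EChar}). Taking $P=H$, we find that $D_{ma}|_{W\wr H}$ is irreducible and induced from $R\wr O^2(H)\leq O^2(W\wr H)$. This is the first assertion for $W\wr H$.
\end{proof}

The following notation lets us treat $\SSS_n$ and $\AAA_n$ together. For $X\leq\SSS_n$ with $n\geq2$, put
$$(X^*,V_n):=\begin{cases}(X,D_n)&\text{if }n\equiv2\pmod4,\\ (X^+,E_n)&\text{otherwise.}\end{cases}$$
Call $X$ {\em large} if $V_n$ is irreducible over $X^*$, for at least one choice of sign. Overgroups of large groups are large. If $D_n|_X$ is irreducible, then $X$ is large by Lemma~\ref{std}(ii).

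\begin{lemma}\label{crit}
Let $W\neq1$ be a tower of degree $m$, let $b\geq2$, and put $n=mb$, $Y=W\wr\SSS_b$. With the signs suitably matched,
$$V_n|_{Y^*}\cong\Ind_{R\wr\SSS_b^*}^{Y^*}\bigl(U^{\boxtimes b}\otimes V_b\bigr).$$
If $R^b\leq G\leq Y^*$, then $V_n|_G$ is irreducible if and only if $Y=G\SSS_b$ and $V_b$ is irreducible over $G\cap\SSS_b$.
\end{lemma}

\begin{proof}
Note that $n\equiv2\pmod4$ if and only if $b\equiv2\pmod4$. In this case the formula is (\ref{EInd}). Otherwise $(R\wr\SSS_b)^+=R\wr\AAA_b$, and by Mackey's formula $D_n|_{Y^+}$ is the sum of the two modules induced from $U^{\boxtimes b}\otimes E_{b,\pm}$. These are irreducible by Lemma~\ref{std}(iii), so they are the restrictions of $E_{n,\pm}$. The criterion follows from Lemma~\ref{std}(ii),(iii).
\end{proof}

\begin{lemma}\label{local}
Let $m\geq3$ be odd, $X\leq\SSS_m$, and $b\geq2$. If $X\wr\SSS_b$ is large, then $D_m|_X$ is irreducible.
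\end{lemma}

\begin{proof}
For $b\equiv2\pmod4$ use Lemma~\ref{max}(ii). Otherwise apply the formula of Lemma~\ref{crit} with $W=\SSS_m$ and $U=E_{m,+}$. By Lemma~\ref{std}(ii), $X\neq X^+$ and $U|_{X^+}$ is irreducible. It suffices to show that this module is not $X$-stable.

Suppose it is. The group $N:=(X^b)^+$ is normal in $(X\wr\SSS_b)^+$, so $V_{mb}|_N$ is semisimple. Hence so is its submodule $\Ind_{(X^+)^b}^NU^{\boxtimes b}$. By Lemma~\ref{std}(i), this submodule is a sum of $2^{b-1}$ copies of the unique extension of $U^{\boxtimes b}$ to $N$. Frobenius reciprocity allows only one copy, a contradiction.
\end{proof}

\section{Main reduction theorem}

Let $W\neq1$ be a tower, $b\geq2$, and $G\leq W\wr\SSS_b$. Denote by $\bar G$ the image of $G$ in $A\wr\SSS_b$, and by $K$ its image in $\SSS_b$. Put
$$K_0:=\bar G\cap\SSS_b,\qquad C:=\bar G\cap A^b,\qquad M:=A^b/C.$$
The group $A\wr\SSS_b$ acts on $A^b$ by affine maps, and $\SSS_b$ is the stabilizer of the identity. This induces an affine action of $K=\bar G/C$ on $M$, in which $K_0$ is the stabilizer of the identity.

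\begin{lemma}\label{descent}
Suppose that $G$ is large.
\begin{enumerate}
\item[{\rm (i)}] $\bar G$ is transitive on $A^b$. Hence $K$ is transitive on $M$, and $[K:K_0]=|M|$ is a power of $2$.
\item[{\rm (ii)}] $K_0$ and $K$ are large. If $b\not\equiv2\pmod4$, then $K\not\leq\AAA_b$.
\item[{\rm (iii)}] If $N\unlhd K$ and $N\leq K_0$, then $[A^b,N]N\leq\bar G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{crit}, applied to $G^*R^b$, shows that $G^*$ is transitive on $A^b$ and that $K_0$ is large. If $K\leq\AAA_b$, then $G^+$ preserves the product of the signs of the coordinates of a vector in $A^b$, and so is intransitive. This proves (i) and (ii). In (iii), $N$ is a normal subgroup of a transitive group and fixes a point. So it acts trivially on $M$, that is, $[A^b,N]\leq C$.
\end{proof}

\begin{lemma}\label{top}
Suppose that $G$ is large, $b\geq3$, and $K\in\PP\cup\QQ$. Then one of the following holds:
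\begin{enumerate}
\item[{\rm (a)}] $GR^b\geq O^2(W\wr K)$.
\item[{\rm (b)}] $K=\SSS_4$, $|K_0|=3$, and $GR^4$ is conjugate to $\Gamma(W)$ in $W\wr\SSS_4$. Moreover, $C$ consists of the vectors whose four coordinates have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
1) If $K_0\geq O^2(K)$, then (a) holds by Lemmas~\ref{descent}(iii) and \ref{tower}(iii). As $K_0$ has $2$-power index, Lemma~\ref{gur} shows that this is the case unless $K=AGL_2(3)$, or $K=\SSS_b$ with $b$ a power of $2$. If $K=AGL_2(3)$, then $K_0$ contains a Sylow $3$-subgroup. Since $K_0$ is large, $K_0^+$ is transitive on the eight non-trivial characters of $3^2$. So $8\cdot27$ divides $|K_0^+|$, and $K_0^+=ASL_2(3)=O^2(K)$.

We may now assume that $K=\SSS_b$ with $b\geq4$ a power of $2$, and that $K_0\cap\AAA_b=\AAA_{b-1}$. Then $|M|\leq2b$. The affine action of $\AAA_b=O^2(\AAA_b)$ on $M$ is non-trivial, so the $K$-module $M$ has a non-trivial composition factor. This can only be the heart of $\F_2^b$, of order $2^{b-2}$. As $b$ is even, the simple quotients of $\F_2^b$, and hence those of $A^b$ and $M$, are trivial. Therefore $2^{b-1}\leq|M|\leq2b$. It follows that $b=4$, $|M|=8$, and $K_0=\langle c\rangle$ with $c=(1,2,3)$.

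\smallskip
2) The image of $G^+$ in $\bar G$ has index at most $2$ and is transitive on $A^4$. As $|K_0|$ is odd, it equals $\bar G$. So $G=G^+$. The group $M$ has an automorphism of order $3$, so it is elementary abelian. Its dual is a submodule $C^\perp$ of $\Hom(A,\{\pm1\})^4$, written additively, with composition factors of orders $2$ and $4$. Since $G=G^+$, it contains $(\sigma,\sigma,\sigma,\sigma)$, where $\sigma$ is the sign character of $W$.

The subgroup $[C^\perp,c]$ has order $4$ and is stable under $(1,2)$. It consists of vectors $(\alpha,\beta,\gamma,0)$ with $\alpha+\beta+\gamma=0$. So it contains a nonzero vector $(\alpha,\alpha,0,0)$, and then $(\alpha,\alpha,\alpha,\alpha)\in C^\perp$. But $c$ fixes only one nonzero vector of $C^\perp$, whence $\alpha=\sigma$. Thus $C^\perp$ is spanned by the permutations of $(\sigma,\sigma,0,0)$, and $C$ is as stated.

\smallskip
3) By 2), $GR^4$ is the preimage of a subgroup $\Gamma'$ of $\{\pm1\}\wr\SSS_4$ which contains $c$ and maps onto $\SSS_4$ with kernel $\langle-1\rangle$. An element $s=(x;(1,2))$ of $\Gamma'$ normalizes $\langle c\rangle$, so $x_1=x_2=x_3$. Since $G=G^+$, we get $x=\pm(1,1,1,-1)$.

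Next let $y=(z;(1,2)(3,4))\in\Gamma'$. If $y^2=1$, then $y$ fixes a vector of $\{\pm1\}^4$, whereas the stabilizers in $\Gamma'$ have order $3$. So $y^2=-1$, and $z=\pm(1,-1,1,-1)$ or $\pm(1,-1,-1,1)$. Conjugation by $(1,1,1,-1)$ fixes $c$ and $s$, and interchanges these two possibilities. Hence $\Gamma'=\langle c,s,y\rangle$ is conjugate to the group $\Gamma$ of (\ref{EGamma}).
\end{proof}

Case (b) does occur:

\begin{lemma}\label{lines}
\begin{enumerate}
\item[{\rm (i)}] Let $G=AGL_2(3)$ act on the $12$ affine lines. Then $G<\AAA_{12}$, and both $E_{12,\pm}$ are irreducible over $G$.
\item[{\rm (ii)}] $\Gamma\cong GL_2(3)$, and $\Gamma$ is transitive on $\{\pm1\}^4$. For any tower $W\neq1$, the group $\Gamma(W)$ lies in $\AAA_n$, and both $E_{n,\pm}$ are irreducible over it.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A reflection acts as a product of four transpositions, so $G<\AAA_{12}$. Non-trivial translations and transvections have cycle type $(3^3,1^3)$, so $E_{12}$ takes the value $-2$ at them. Hence $E_{12}|_{3^2}$ is twice the sum of the non-trivial characters, and $E_{12}|_G$ is induced from a $2$-dimensional module of the inertia group $3^2{:}\SSS_3$. A transvection fixes two of the eight characters, and these are interchanged by the centre of $GL_2(3)$. So its Brauer character value on the $2$-dimensional module is $-1$. That module is therefore irreducible, and so is $E_{12}|_G$.

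(ii) The parallel classes give an embedding $G<\SSS_3\wr\SSS_4$ with $K=\SSS_4$, $\bar G\cong GL_2(3)$ and $|C|=2$. So Lemma~\ref{top}(b) holds, and $\bar G$ is conjugate to $\Gamma$. Now use Lemmas~\ref{descent}(i) and \ref{crit}, noting that $\dim E_4=1$.
\end{proof}

The next two lemmas allow us to work down a tower one component at a time.

\begin{lemma}\label{sep}
Let $H$ be a component, $T=O^2(H)$, $r\geq2$, and $G\leq H\wr\SSS_r$. Suppose that the stabilizer of each block induces $H$ on it. Suppose also that, for all $i\neq j$, the group $C\leq(H/T)^r$ contains a vector whose $i$th coordinate is non-trivial and whose $j$th coordinate is trivial. Then $G\geq T^r$.
\end{lemma}

\begin{proof}
The group $L:=G\cap H^r$ maps onto $C$. Its coordinate projections are non-trivial normal subgroups of $H$, so $O^2(L)$ is a subdirect product in $T^r$.

Let $T$ be non-abelian, so that $H=\Aut(T)$. If $O^2(L)$ links the factors $i$ and $j$, then the $i$th and $j$th coordinates of any element of $L$ are conjugate in $H$. This contradicts the assumption on $C$. If $T=C_q$, then the $r$ factors are pairwise non-isomorphic simple $\F_qC$-modules, and $O^2(L)$ is a submodule projecting onto each of them. In both cases $O^2(L)=T^r$.
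\end{proof}

\begin{lemma}\label{step}
Let $W=H\wr W'$ be a tower with first component $H$, and put $T=O^2(H)$. Let $b\geq2$, and let $G\leq W\wr\SSS_b\leq H\wr\SSS_r$ be large, where $r$ is the degree of $W'\wr\SSS_b$. Let $K$ be the image of $G$ in $W'\wr\SSS_b$, and $N:=O^2(W')^b$. If $[N:K\cap N]$ is a power of $2$, then $GT^r\geq O^2(W)^b$.
\end{lemma}

\begin{proof}
We use induction on the number of components. There is nothing to prove if $W'=1$, so let $W'=H'\wr W''$ with first component $H'$. Apply Lemma~\ref{descent} to $G\leq H\wr\SSS_r$. The group $K_0$ is large, and $[N:K_0\cap N]$ is a power of $2$.

The copies of $O^2(H')$ in $N$ are subnormal, and by Lemma~\ref{gur} they have no proper subgroup of $2$-power index. So they lie in $K_0$. Moreover, the image of $K_0$ in $W''\wr\SSS_b$ meets $O^2(W'')^b$ in a subgroup of $2$-power index. The induction hypothesis, applied to $K_0$, now gives $K_0\geq N$. By Lemma~\ref{descent}(iii), $GT^r/T^r$ contains $[(H/T)^r,N]N$. This group is $O^2(W)^b/T^r$, by Lemma~\ref{tower}(iii).
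\end{proof}

\begin{theorem}\label{reduction}
Let $n\geq2$, and let $G\leq\SSS_n$ be a transitive group with a maximal proper block of odd size $m\geq1$. Then $G$ is large if and only if it is conjugate to one of the following, where $W$ is a tower:
\begin{enumerate}
\item[{\rm (a)}] $W\wr P$ or $(W\wr P)^+$, with $P\in\PP$.
\item[{\rm (b)}] $W\wr P$ with $P\in\QQ$, or a group from Theorem~\ref{main-sym}(iv).
\item[{\rm (c)}] $\Gamma(W)$, with $W\neq1$.
\item[{\rm (d)}] A transitive group from Theorem~\ref{main-alt}(v).
\end{enumerate}
Among these groups, $D_n$ is irreducible precisely over those in {\rm (b)} and over the groups $W\wr\SSS_b$ and $W\wr F_{20}$ in {\rm (a)}.
\end{theorem}

\begin{proof}
The listed groups are large by Theorem~\ref{prim} and Lemmas~\ref{crit} and \ref{lines}. In (a), both signs work. The last assertion follows from Lemma~\ref{induced} and Theorem~\ref{prim}(i), since $D_n$ is reducible over $\AAA_n$ for $n\not\equiv2\pmod4$.

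Now let $G$ be large. We apply induction on $n$, and assume in Steps 1--3 that $m>1$. Put $b=n/m$. Then $G\leq W\wr P$, where $W$ is the group induced on a block, and $P\leq\SSS_b$ is the primitive group induced on the set of blocks. By Lemma~\ref{local}, $D_m|_W$ is irreducible. So by induction $W=H_1\wr\dots\wr H_h$ is a tower. By Lemma~\ref{descent}(ii) and induction, $P\in\PP\cup\QQ$. Let $W_j:=H_j\wr\dots\wr H_h$, and let $G_j$ be the image of $G$ in $W_j\wr P$. Each $G_j$ is large by Lemma~\ref{descent}(ii).

\smallskip
{\em Step 1: either $G_h\geq T^b$, where $T=O^2(H_h)$, or $G$ is the group of Lemma~\ref{lines}(i).}

If $b=2$, then $O^2(G_h)$ is a subdirect product in $T^2$, and it equals $T^2$ by Lemmas~\ref{std}(i) and \ref{diag}. Let $b\geq3$, and apply Lemma~\ref{top} to $G_h$. In case (a) of that lemma, $C$ contains all vectors whose coordinates have product $1$, so Lemma~\ref{sep} applies. It also applies in case (b) when $H_h=F_{20}$, because then $C\geq(F_{20}^+/T)^4$.

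So we may assume that $b=4$, $H_h=\SSS_a$, and $G_h/Z=\Gamma$, where $Z:=G_h\cap T^4\neq T^4$. As $C\neq1$, the group $Z$ is a subdirect product in $T^4$, as in the proof of Lemma~\ref{sep}.

Let $a\geq5$. Since $P=\SSS_4$ is primitive, $Z$ links all four factors, and $Z\cong\AAA_a$. By Lemma~\ref{crit}, $E_{4a}|_{T^4}\cong D_a^{\boxtimes4}$, so $E_{4a}|_Z\cong D_a^{\otimes4}$. As $D_a$ is self-dual, the normal subgroup $Z$ of $G_h$ has nonzero fixed vectors. It then acts trivially on the faithful module $E_{4a}$, which is absurd.

So $a=3$, and $Z$ is a proper $\Gamma$-submodule of $\F_3^4$. Since $G_h$ has an irreducible module of dimension $16$, we have $48|Z|\geq16^2$, and $|Z|\geq9$. If $|Z|=27$, then $Z^\perp$ is spanned by a vector with no zero coordinate. This is impossible, as $\Gamma$ is transitive on the $16$ such vectors. Thus $|Z|=9$.

The kernels $Z_1,\dots,Z_4$ of the actions of $Z$ on the four blocks are not all equal, so they are distinct by the primitivity of $P$. It follows that $\Gamma$ acts faithfully on $Z$, as $GL_2(3)$. Let $t\in G_h$ be an involution over $-1\in\Gamma$. By the Frattini argument, $G_h=Z\rtimes C_{G_h}(t)\cong AGL_2(3)$. In the $i$th block $t$ has a unique fixed point. Its stabilizer is generated by $Z_i$ and the normalizer of $Z_i$ in $C_{G_h}(t)$, so it is the stabilizer of an affine line. Hence $G_h$ is the group of Lemma~\ref{lines}(i). As $G_h<\AAA_{12}$, Lemma~\ref{descent}(ii) rules out $h>1$. So $G=G_h$.

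\smallskip
{\em Step 2: if $G_h\geq T^b$, then $G\geq R^b$.}

We show that $G_j\geq O^2(W_j)^b$, by downward induction on $j$. Let $j<h$, and write $G_j\leq H_j\wr\SSS_r$. Lemma~\ref{step} gives
$$G_j\,O^2(H_j)^r\geq O^2(W_j)^b.$$
The $r$ coordinates fall into $b$ sets of size at least $3$. By Lemma~\ref{tower}(iii), the group $C$ attached to $G_j\leq H_j\wr\SSS_r$ contains every vector whose product over each of these sets is $1$. So $G_j\geq O^2(H_j)^r$ by Lemma~\ref{sep}, as required.

\smallskip
{\em Step 3: if $G\geq R^b$, then $G$ is as in {\rm (a)}, {\rm (b)} or {\rm (c)}.}

By Lemma~\ref{top} we may assume that $G\geq O^2(W\wr P)$; for $b=2$ this is automatic. By Lemma~\ref{crit}, $W\wr P=G^*P$, and $V_b$ is irreducible over $P_0:=G^*\cap P\geq O^2(P)$. In particular,
$$[W\wr P:G^*]=[P:P_0].$$
If $P\in\PP$, then $P_0=P^+$ by (\ref{EP}) and Lemma~\ref{std}(ii). So $G^+=(W\wr P)^+$, and (a) holds. If $P\in\QQ$, then by Theorem~\ref{prim}(i) either $P_0=P$, or $(P,P_0)$ is one of the pairs in Theorem~\ref{main-sym}(iv). In the latter case $G$ is the kernel of a homomorphism $W\wr P\to\{\pm1\}$. Its restriction to $W^b$ has the form $x\mapsto\chi(x_1\cdots x_b)$, and $\chi\neq1$ since $G$ maps onto $P$. So (b) holds.

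\smallskip
{\em Step 4: the case $m=1$.}

Now $G$ is primitive, and we may assume $n\geq5$. If $G^*$ is primitive, we use Theorem~\ref{prim}. Note here that the normalizers in $\SSS_n$ of the non-solvable groups in part (ii) of that theorem lie in $\AAA_n$. Each of the three solvable groups $P^+$ there is the even part of just one larger group, up to conjugacy, namely $P$.

Suppose that $G^*=G^+$ is imprimitive. It is transitive, being a non-trivial normal subgroup of $G$. If it has a proper block of even size, then by Lemma~\ref{max}(iii) it preserves a partition into two blocks. The common refinement of the $G$-conjugates of this partition has two to four parts, contrary to primitivity.

Otherwise Steps 1--3 apply to $G^+$. If $G^+$ is the group of Lemma~\ref{lines}(i), put $N:=O_3(G^+)$. If not, $G^+$ contains a $3$-cycle or a $5$-cycle, and we let $N$ be generated by all such cycles in $G^+$. None of them can move a block of size at least $3$. In both cases $N$ is a non-trivial intransitive normal subgroup of $G$, a contradiction.
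\end{proof}

\section{Subgroups preserving a partition into two parts}

\begin{proof}[Proof of Theorem~\ref{main-sym}]
The module $D_n$ is irreducible over the listed groups, by Lemmas~\ref{max}(i) and \ref{induced} and Theorem~\ref{reduction}. Conversely, let $D_n|_G$ be irreducible and $n\geq2$. If $G$ is transitive, then its proper blocks have odd size by Lemma~\ref{max}(iii), and Theorem~\ref{reduction} applies.

If $G$ is intransitive, then by the same lemma it has exactly two orbits, both of odd size. By Lemma~\ref{max}(i) and the transitive case, $G$ is a subdirect product of two towers $W$ and $W'$. Lemmas~\ref{induced} and \ref{std}(ii) give $G\,O^2(W\times W')=W\times W'$. So the common quotient has no quotient of order $2$, and it is trivial by Lemma~\ref{tower}(i).
\end{proof}

For the rest of the section, $5\leq n\not\equiv2\pmod4$ and $G\leq\AAA_n$, except in the proof of Corollary~\ref{cycle}.

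\begin{proposition}\label{odd}
Suppose that $G$ has exactly two orbits, both of odd size. Then $E_n|_G$ is irreducible if and only if $G$ is conjugate to a group from Theorem~\ref{main-alt}(ii), or to an intransitive group from Theorem~\ref{main-alt}(v).
\end{proposition}

\begin{proof}
Let the orbit sizes be $m_1$ and $m_2$. As $4\mid n$, we have $m_1\neq m_2$. If one of them is $1$, then $E_{n,\pm}$ restrict to the modules $E_{n-1,\pm}$ of $\AAA_{n-1}$, and we apply Theorem~\ref{reduction} in degree $n-1\equiv3\pmod4$. So let $m_1,m_2\geq3$. By Lemma~\ref{max}(i) and Mackey's formula, the restrictions of $E_{n,\pm}$ to $(\SSS_{m_1}\times\SSS_{m_2})^+$ are the two irreducible modules
\begin{equation}\label{EOdd}
\Ind_{\AAA_{m_1}\times\AAA_{m_2}}^{(\SSS_{m_1}\times\SSS_{m_2})^+}\bigl(E_{m_1,+}\boxtimes E_{m_2,\pm}\bigr).
\end{equation}

Assume that $E_n|_G$ is irreducible, and let $X_i$ be the group induced on the $i$th orbit. By Lemma~\ref{std}(ii), $X_i$ is large and $X_i\neq X_i^+$. So Theorem~\ref{reduction} gives $X_i=W_i\wr P_i$, with $W_i$ a tower and $P_i\in\PP$. By Lemma~\ref{crit} and (\ref{EP}), $E_{m_i}|_{X_i^+}$ is induced from $O^2(X_i)$. Hence
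$$G\,O^2(X_1\times X_2)=(X_1\times X_2)^+.$$
This means that the common quotient $Q$ satisfies $[Q:O^2(Q)]=2$, and that the preimage of $O^2(Q)$ in $X_i$ is $X_i^+$.

If $|Q|=2$, then $G=(X_1\times X_2)^+$. The module (\ref{EOdd}) is irreducible over this group exactly when $E_{m_i,+}\not\cong E_{m_i,-}$ over $X_i^+$ for some $i$. Equivalently, $D_{m_i}|_{X_i}$ is irreducible, that is, $X_i$ is a tower. This gives Theorem~\ref{main-alt}(ii).

Let $|Q|>2$. Then the kernel of $X_i\to Q$ does not contain $O^2(X_i)$. By Lemma~\ref{tower}(iv), it maps onto a proper normal subgroup of $P_i$. All simple quotients of $P_i$ have order $2$, so $Q$ has a subgroup of index $2$ whose preimage in $X_i$ contains the base group. That preimage is $X_i^+$, which forces $W_i=1$. Thus $P_1$ and $P_2$ are members of $\PP$ of distinct odd degrees, with a common quotient which is not a $2$-group. The only possibility is $\{P_1,P_2\}=\{AGL_2(3),\SSS_3\}$ and $Q=\SSS_3$.

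Conversely, let $G\cong AGL_2(3)$ be this fibre product. A transvection has Brauer character value $2$ on both $E_{9,\pm}$, and its values on $E_{3,\pm}$ are distinct. So the irreducible $ASL_2(3)$-module $E_{9,+}\otimes E_{3,\pm}$ is not isomorphic to its conjugate $E_{9,-}\otimes E_{3,\mp}$. Hence (\ref{EOdd}) is irreducible over $G$.
\end{proof}

\begin{lemma}\label{frame}
Let $(Y,J)$ be a frame and $O^2(Y)\leq G\leq Y^+$. Then $E_n|_G$ is irreducible if and only if $Y=GJ$. In this case $[Y:G]\leq8$.
\end{lemma}

\begin{proof}
The group $Y$ preserves a partition into two parts, of sizes $n_1$ and $n_2\equiv2\pmod4$. By Lemma~\ref{max}(iii), we may replace $E_n$ by the $\F Y$-module $V:=D_{n_1}\boxtimes D_{n_2}$.

Write $Y=B\rtimes K$, where $B$ is the direct product of all the copies of towers in the definition of $Y$, and $K\geq J$ permutes these copies. Let $b_i$ be the number of copies acting on the $i$th part. As in (\ref{EInd}),
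$$V\cong\Ind_{O^2(B)K}^Y(U_B\otimes Z),\qquad Z:=D_{b_1}\boxtimes D_{b_2},$$
where $U_B$ is the outer tensor product of the modules $U$ of Lemma~\ref{induced}. By Lemma~\ref{std}(ii),(iii), $V|_G$ is irreducible if and only if $Y=GK$ and $Z$ is irreducible over $G\cap K$.

By the facts in \S2, $Z|_{O^2(K)}$ is a sum of pairwise non-isomorphic irreducible modules, which are permuted transitively by $K$, and $J$ is the stabilizer of one of them. Since $G\cap K\geq O^2(K)$, the module $Z$ is irreducible over $G\cap K$ if and only if $K=(G\cap K)J$. The two factorizations together are equivalent to $Y=GJ$. If they hold, then $[Y:G]\leq[J:O^2(K)]\leq8$.
\end{proof}

\begin{proposition}\label{even}
Suppose that $G$ preserves a partition $\{\Omega_1,\Omega_2\}$ of $\{1,\dots,n\}$ with $|\Omega_2|$ even, possibly interchanging the parts. If $E_n|_G$ is irreducible, then up to conjugacy $O^2(Y)\leq G\leq Y^+$ for some frame $(Y,J)$.
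\end{proposition}

\begin{proof}
1) Let $n_i=|\Omega_i|$. By Lemma~\ref{max}(iii), $n_2\equiv2\pmod4$, and $D_{n_1}\boxtimes D_{n_2}$ is irreducible over $G$. In particular $4\nmid n_1$. Let $X_i$ be the group induced on $\Omega_i$ by its stabilizer. Then $G\leq X_1\times X_2$ or, after conjugation, $G\leq X_1\wr\SSS_2$. So $D_{n_i}|_{X_i}$ is irreducible.

By Theorem~\ref{main-sym}, $X_i$ has index at most $2$ in $Y_i$ for a half-frame $(Y_i,J_i)$. We take $Y_2=Y_1$ if $G$ interchanges the parts. Then $G\leq Y$ for a frame of type (F1) or (F2), and $O^2(G)$ is a subdirect product in $O^2(Y)=O^2(Y_1)\times O^2(Y_2)$. We may assume that it is proper. So it lies in a fibre product over a simple group.

\smallskip
2) Define a quotient $\hat Y_i\leq\SSS_{\hat n_i}$ of $Y_i$ as follows. If $Y_i=W\wr P$ with $P\in\QQ\setminus\{\SSS_2\}$, put $\hat Y_i:=P$. Otherwise replace each non-trivial tower in the definition of $Y_i$ by its last component. By Lemma~\ref{max}(i),(ii), the inflation of $D_{\hat n_i}$ is a tensor factor of $D_{n_i}|_{Y_i}$. Hence $D_{\hat n_1}\boxtimes D_{\hat n_2}$ is irreducible over the image $K$ of $G$ in $\hat Y_1\times\hat Y_2$ or $\hat Y_1\wr\SSS_2$.

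By Lemma~\ref{tower}(iv), each simple quotient of $O^2(Y_i)$ factors through $O^2(\hat Y_i)$. So $O^2(K)$ is a proper subdirect product of the simple direct factors of $O^2(\hat Y_1)\times O^2(\hat Y_2)$. Lemmas~\ref{std}(i) and \ref{diag} now show that $Y_i=W_i\wr\AAA_6$ or $W_i\wr\SSS_6$ for $i=1,2$, and that $O^2(K)\cong\AAA_6$ acts inequivalently on the two sets of six blocks. The normalizer of this $\AAA_6$ in $\SSS_{12}$ is $\Aut(\AAA_6)$. Since $D_6\boxtimes D_6$ is irreducible over $K$, we have $K\not\leq PGL_2(9)$. Thus $G$ lies in the group $(W_1^6\times W_2^6)\rtimes K$ of a frame of type (F3). From now on $Y$ denotes this group.

\smallskip
3) Put $B_i:=(W_i^6)_0$ and $R_i:=O^2(W_i)$. By Lemma~\ref{tower}(iii),
$$L:=O^2(G)\cap(W_1^6\times W_2^6)$$
is a subdirect product in $B_1\times B_2$. Let $Q$ be the common quotient. Then $Q/O^2(Q)$ is a quotient of both of the $\AAA_6$-modules $B_i/R_i^6$.

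These modules have no trivial simple quotient, since $O^2(Y_i)=B_i\rtimes\AAA_6$ has no quotient of order $2$. So every simple quotient of $B_i/R_i^6$ is the heart of the $i$th permutation module of degree $6$. The two hearts are not isomorphic, whence $Q=O^2(Q)$. In other words, $(L\cap B_i)R_i^6=B_i$. Lemma~\ref{tower}(ii) now yields $L\geq B_i$. Therefore $O^2(G)=(B_1\times B_2)\rtimes\AAA_6=O^2(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-alt}]
The listed groups have the stated irreducibility properties, by Theorem~\ref{prim}, Lemmas~\ref{crit}, \ref{lines} and \ref{frame}, and Proposition~\ref{odd}.

Conversely, let $E_n|_G$ be irreducible. If $G$ is transitive and all its proper blocks have odd size, then Theorem~\ref{reduction} gives (i), (iii) or (v). If $G$ has exactly two orbits, both of odd size, then Proposition~\ref{odd} gives (ii) or (v). In every other case, either $G$ stabilizes a proper non-empty subset of even size, or $G$ is transitive with a proper block of even size. In the latter case there are two blocks, by Lemma~\ref{max}(iii). So Proposition~\ref{even} and Lemma~\ref{frame} give (iv).
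\end{proof}

\begin{proof}[Proof of Corollary~\ref{cycle}]
Each group of degree $n>20$ in Theorems~\ref{main-sym} and \ref{main-alt} contains either a natural subgroup $\AAA_b$ with $b\geq3$, or a copy of $O^2(W)$, for a tower $W\neq1$, which fixes all the remaining points. The latter contains $O^2(H_1)$, which is $C_5$ or a natural $\AAA_a$.
\end{proof}

\end{document}
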